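\documentclass[10pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\baselineskip 13pt

\title[Inverse scattering for Yang--Mills potentials]
{Gauge Equivalence and Non-Uniqueness in Inverse Scattering for Yang--Mills Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators in $\R^n$ with a Yang--Mills potential and a
matrix electric potential, and find the power rates of decay for which the S-matrix
at all energies determines the potentials up to gauge. In the plane no power is
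sufficient, whereas decay faster than every power is. For long-range potentials of
order $|x|^{-1}$, uniqueness fails in every dimension $n\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$ and $p=-i\nabla_x$. This paper is about the operator
\begin{equation}\label{eq:H}
H=\sum_{j=1}^n(p_j+A_j(x))^2+V(x)
\end{equation}
in $L^2(\R^n;\C^m)$, where $A_1,\dots,A_n,V$ are smooth Hermitian $m\times m$
matrices. We call $A=(A_1,\dots,A_n)$ the {\it Yang--Mills potential} and
$$
F_{jl}=\partial_jA_l-\partial_lA_j+i[A_j,A_l]
$$
its {\it field}. Every formally self-adjoint operator
$-\Delta+2\sum A_j(x)p_j+B(x)$ with smooth coefficients can be written as
(\ref{eq:H}), with the same $A_j$.

Put $\jx=(1+|x|^2)^{1/2}$, and write $u\in\Sigma^{-\rho}$ if
\begin{equation}\label{eq:symbol}
|\partial_x^\beta u(x)|\leq C_\beta\jx^{-\rho-|\beta|},\qquad\forall\beta.
\end{equation}
If $u$ also depends on $\omega\in S^{n-1}$, we require (\ref{eq:symbol}) for each of
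its $\omega$-derivatives. For $1<\rho<\infty$ let $\mathcal P_\rho$ be the set of
operators (\ref{eq:H}) with $A,V\in\Sigma^{-\rho}$, and let
$\mathcal P_\infty=\bigcap_\rho\mathcal P_\rho$. These operators are {\it short-range}.
We call $H$ {\it long-range} if, for large $|x|$, $A$ contains in addition a term
$A^0$ which is homogeneous of degree $-1$ and satisfies $x\cdot A^0(x)=0$. In both
cases Cook's method (cf. [LoTh87]) gives the wave operators and the scattering operator
$$
W_\pm(H)=\mathop{\hbox{s-lim}}_{t\to\pm\infty}e^{itH}e^{it\Delta},\qquad
S(H)=W_+(H)^*W_-(H).
$$
To know $S(H)$ is to know the S-matrix at all energies.

\begin{definition}
$H$ and $H'$ are {\it gauge equivalent} if $H'=g^{-1}Hg$ for a smooth map
$g:\R^n\to U(m)$, that is, if
\begin{equation}\label{eq:gauge}
A'=g^{-1}Ag-ig^{-1}\nabla g,\qquad V'=g^{-1}Vg.
\end{equation}
\end{definition}

We put no condition on $g$ at infinity. Under (\ref{eq:gauge}) the field is
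conjugated by $g$, so the function $\tr F_{12}^2$ is a gauge invariant.

Suppose that $g-g_\infty\to0$ at infinity, where $g_\infty$ is smooth on
$\R^n\setminus\{0\}$ and homogeneous of degree $0$. The function $e^{it\Delta}\phi$
is asymptotic in $L^2$ to a scalar function times $\hat\phi(x/2t)$. Hence
$(g(x)-g_\infty(\pm p))e^{it\Delta}\phi\to0$ as $t\to\pm\infty$. It follows that
$W_\pm(g^{-1}Hg)=g^{-1}W_\pm(H)g_\infty(\pm p)$, and
\begin{equation}\label{eq:law}
S(g^{-1}Hg)=g_\infty(p)^{-1}S(H)\,g_\infty(-p).
\end{equation}

For $m=1$, Eskin and Isozaki [EsIs11] used (\ref{eq:law}) to match the gauge classes
of long-range Hamiltonians with those of S-matrices. They show that the high energy
limit determines the potentials up to a gauge transformation for which $g_\infty$ is
{\it even}. Then (\ref{eq:law}) is a conjugation by a Fourier multiplier. Under a
non-degeneracy condition on $A^0$, the kernel of the S-matrix is singular on the
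diagonal, and only a constant multiplier can commute with it.

We ask whether $S(H)$ determines the gauge class of $H$ when $m\geq2$. Inverse
scattering for Yang--Mills potentials was studied by Eskin and Ralston [EsRa97] and by
Eskin [Es01]. The high energy limit of $S(H)$ is the non-abelian Radon transform of
$A$. Novikov [No02] proved that this transform determines short-range potentials up to
gauge if $n\geq3$, and small ones if $n=2$. Eskin [Es04] removed the smallness in the
plane for compactly supported potentials, and applied his method to scattering by
exponentially decreasing ones. On the other hand, Novikov obtained from the solitons
of Ward [Wa88] planar potentials of power decay whose Radon transform is trivial.
These examples concern only the first term of the high energy expansion. To our
knowledge it has remained open whether the whole scattering operator determines planar
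potentials of power decay, and whether it determines long-range potentials in any
dimension.

We show that both answers are negative. For every $\rho<\infty$ there are
inequivalent planar operators in $\mathcal P_\rho$ with the same scattering operator.
For $m=2$ they have explicit rational coefficients (Theorem \ref{th:two}). For $m=3$
they form a continuous family with inequivalent fields (Theorem \ref{th:three}). This
is sharp, since uniqueness holds as soon as the {\it differences} of the potentials
decay faster than a power which depends on the size of the fields
(Theorem \ref{th:unique}). Thus for $m\geq2$ uniqueness holds in $\mathcal P_\rho$
exactly when $n\geq3$ or $\rho=\infty$. In the long-range class it fails for all
$n\geq2$ when $m\geq n+1$ (Theorem \ref{th:long}). The same construction shows that
on every closed Riemannian manifold of dimension at least two there are inequivalent
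connections with conjugate holonomies along all closed geodesics
(Theorem \ref{th:hol}).

The examples come from reading the argument of [EsIs11] in the opposite direction.
A gauge transformation $g(x)$ with $g_\infty$ even acts on $S$ exactly as the
multiplier $g_\infty(p)$ does. For matrices, conjugation by a non-constant multiplier
can turn one differential operator into another. Undoing its effect on $S$ by a gauge
transformation gives the long-range examples. In the plane we use instead a quotient
of two first order operators which tends to the identity at infinity, and then no
long-range term is needed.

\section{The uniqueness theorem}

We begin with the positive result. For $n\geq3$ it is in substance due to Novikov
[No02]. That case is included because it takes only a few more lines.

\begin{theorem}\label{th:unique}
Let $1<\rho<\infty$ and $H^{(1)},H^{(2)}\in\mathcal P_\rho$. If $n=2$, choose
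$\kappa>0$ with $\|F^{(j)}_{12}(x)\|\leq\kappa\jx^{-1-\rho}$, $j=1,2$, and assume
\begin{equation}\label{eq:diff}
A^{(2)}-A^{(1)},\ V^{(2)}-V^{(1)}\in\Sigma^{-N}
\quad\hbox{for some}\quad N>1+\frac{24\kappa}{1-2^{1-\rho}}.
\end{equation}
If $S(H^{(1)})=S(H^{(2)})$, then $H^{(1)}=g^{-1}H^{(2)}g$ for a gauge transformation
$g$ which tends to $I$ at infinity.
\end{theorem}

For $H\in\mathcal P_\rho$ and $\omega\in S^{n-1}$, let $\Omega_\pm(x,\omega)$ be the
unitary matrices determined by
$$
\omega\cdot(\nabla_x+iA)\Omega_\pm=0,\qquad
\lim_{s\to\pm\infty}\Omega_\pm(x+s\omega,\omega)=I.
$$
They are sums of iterated integrals of $\omega\cdot A(x\pm s\omega)$ over $s>0$.
Termwise differentiation shows that they are smooth, with bounded $x$-derivatives.
If $\pm x\cdot\omega\geq0$ and $s\geq0$, then $|x\pm s\omega|\geq(|x|+s)/2$. Therefore
\begin{equation}\label{eq:Omega}
|\partial_x^\beta\partial_\omega^{\beta'}(\Omega_\pm-I)|
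\leq C_{\beta\beta'}\jx^{1-\rho-|\beta|}\qquad\hbox{for }\pm x\cdot\omega\geq0.
\end{equation}
The product $\Omega_+^*\Omega_-$ is constant on lines of direction $\omega$. It is the
non-abelian Radon transform of $A$. The next lemma is proved by the high velocity
method of Enss and Weder [EnWe95] (see [Ar97] for magnetic potentials).

\begin{lemma}\label{lem:high}
Let $H^{(1)},H^{(2)}\in\mathcal P_\rho$ have the same scattering operator. Then
\begin{equation}\label{eq:radon}
\Omega_+^{(1)*}\Omega_-^{(1)}=\Omega_+^{(2)*}\Omega_-^{(2)}.
\end{equation}
If moreover $A^{(1)}=A^{(2)}$, then for all $x$ and $\omega$
\begin{equation}\label{eq:radonV}
\int_{-\infty}^\infty
\big(\Omega_+^*(V^{(2)}-V^{(1)})\Omega_-\big)(x+s\omega,\omega)\,ds=0.
\end{equation}
\end{lemma}

{\bf Proof:}
Fix $\omega$. For $H\in\mathcal P_\rho$ and large $k$ put
$$
L_k=\frac{e^{-ik\omega\cdot x}He^{ik\omega\cdot x}-k^2}{2k}
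=\omega\cdot(p+A)+\frac{H}{2k},\qquad L_k^0=\omega\cdot p-\frac{\Delta}{2k}.
$$
The wave operators of this pair are
$W_\pm^k=e^{-ik\omega\cdot x}W_\pm(H)e^{ik\omega\cdot x}$. Let
$\hat\phi\in C_0^\infty$ and $\phi_s=e^{-isL_k^0}\phi$. By non-stationary phase, the
$H^1$ norm of $\phi_s$ on $\{|x-s\omega|>|s|/2\}$ decreases rapidly as $|s|\to\infty$,
uniformly for large $k$. By (\ref{eq:Omega}), $W^k_\pm\phi$ is thus the limit of
$e^{isL_k}\Omega_\pm\phi_s$ as $s\to\pm\infty$. We have
$$
\frac{d}{ds}e^{isL_k}\Omega_\pm\phi_s
=\frac{i}{2k}e^{isL_k}(H\Omega_\pm+\Omega_\pm\Delta)\phi_s .
$$
The operator in parentheses has order one. Its coefficients are bounded, and they are
$O(\jx^{-\rho})$ for $\pm x\cdot\omega\geq0$. We integrate from $s$ to $\pm\infty$ and
use $e^{-isL_k}W_\pm^k\phi=W_\pm^k\phi_s$. This gives
\begin{equation}\label{eq:approx}
\|(W_\pm^k-\Omega_\pm)\phi_s\|\leq Ck^{-1}\langle s\rangle^{1-\rho},\qquad\pm s\geq0.
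\end{equation}
Taking $s=0$, we see that $W_\pm^k\to\Omega_\pm$ strongly as $k\to\infty$. Hence
$S^k=W_+^{k*}W_-^k$ tends weakly to $\Omega_+^*\Omega_-$, which proves
(\ref{eq:radon}).

Now let $A^{(1)}=A^{(2)}$, so that $\Omega_\pm$ are the same for both operators. For
$\hat\phi,\hat\psi\in C_0^\infty$ put $h(s)=(W_-^{k,2}\phi_s,W_+^{k,1}\psi_s)$, where
the second superscript refers to the operator. By (\ref{eq:approx}), for $T\geq1$,
$$
h(T)=(S^{k,2}\phi,\psi)+O(k^{-1}T^{1-\rho}),\qquad
h(-T)=(S^{k,1}\phi,\psi)+O(k^{-1}T^{1-\rho}).
$$
Since $S^{k,1}=S^{k,2}$, differentiation of $h$ gives
$$
\int_{-T}^T\big((V^{(2)}-V^{(1)})W_-^{k,2}\phi_s,W_+^{k,1}\psi_s\big)\,ds
=2ik\,(h(T)-h(-T))=O(T^{1-\rho}),
$$
uniformly in $k$. For fixed $s$, $\phi_s\to\phi(\cdot-s\omega)$ as $k\to\infty$. Let
first $k\to\infty$ and then $T\to\infty$. As $\phi$ and $\psi$ are arbitrary,
(\ref{eq:radonV}) follows.
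\qed

\medskip
The main step is a statement on the transport equation in the plane. We use the
Fourier analysis of Guillemin and Kazhdan [GuKa80], and the idea of Paternain, Salo and
Uhlmann [PSU12] of making the field positive by a scalar integrating factor. On the
whole plane the added potential is necessarily long-range, of Aharonov--Bohm type. Its
flux is the power of $|x|$ that we lose.

\begin{lemma}\label{lem:plane}
Let $A\in\Sigma^{-\rho}$, $\rho>1$, be a Yang--Mills potential on $\R^2$ with
$\|F_{12}\|\leq\kappa\jx^{-1-\rho}$, $\kappa>0$. Put $\mu=12\kappa/(1-2^{1-\rho})$.
Let $u(x,\omega)\in\Sigma^{-\nu}$ be $\C^m$-valued, with $\nu>\mu$. If
$f=\omega\cdot(\nabla_x+iA)u$ is an affine function of $\omega$ for each $x$, then $u$
does not depend on $\omega$.
\end{lemma}

{\bf Proof:}
Write $\omega=(\cos\theta,\sin\theta)$, $z=x_1+ix_2$, $r=\jx$ and
$ze^{-i\theta}=s+iy$. In the coordinates $(s,y)$ we have
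$\omega\cdot\nabla_x=\partial_s$. Put
$$
\gamma(x,\theta)=\frac{(1+r)^2-\bar z^2e^{2i\theta}}{2(1+r)}
=\frac{1+r+y^2+isy}{1+r},\qquad a(x)=\frac{(-x_2,x_1)}{r(1+r)}.
$$
Since $|z|<1+r$, the Fourier series of $\log\gamma$ in $\theta$ has no negative modes.
From $r^2=1+s^2+y^2$ we obtain
$$
|\gamma|=\langle y\rangle,\qquad|\nabla_x\gamma|\leq C,\qquad
\partial_s\log\gamma=\frac{iy}{r(1+r)}=-i\omega\cdot a,\qquad\curl a=r^{-3}.
$$
Let $c_j=12\kappa\,2^{j(1-\rho)}$, so that $\sum_{j\geq0}c_j=\mu$, and define
$$
\Gamma=\exp\sum_{j\geq0}c_j\log\gamma(2^{-j}x,\theta),\qquad
b=\sum_{j\geq0}c_j2^{-j}a(2^{-j}x).
$$
Then $\omega\cdot(\nabla_x+ib)\Gamma=0$ and $|b|\leq\mu\jx^{-1}$. Neither $\Gamma$ nor
$\Gamma^{-1}$ has negative modes. Keeping only the term with $2^j\leq\jx<2^{j+1}$, we
find
$$
\curl b\geq 12\cdot5^{-3/2}\kappa\jx^{-1-\rho}>\kappa\jx^{-1-\rho}.
$$
So the field $G=F_{12}+\curl b$ of $A+b$ is positive definite everywhere.

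We denote Fourier coefficients in $\theta$ by subscripts. We have
$|\Gamma|\leq\langle y\rangle^\mu$ and
$|\nabla_x\Gamma|\leq C\langle y\rangle^{\mu-1}$. Since $|\sin\theta|^{\mu-1}$ is
integrable, $|\Gamma_j|+\jx|\nabla\Gamma_j|\leq C\jx^\mu$ uniformly in $j$. Also
$|u_l|+\jx|\nabla u_l|\leq Cl^{-2}\jx^{-\nu}$ for $l\neq0$. Let $v=\Gamma u$. Then
$v_l=\sum_{j\geq0}\Gamma_ju_{l-j}$, and hence
\begin{equation}\label{eq:modes}
|v_l|+\jx|\nabla v_l|\leq C|l|^{-1}\jx^{\mu-\nu},\qquad l\leq-1.
\end{equation}

Let $D_j=\partial_j+i(A_j+b_j)$ and $D_\pm=D_1\pm iD_2$. Then
$$
(e^{i\theta}D_-+e^{-i\theta}D_+)v=2\Gamma f.
$$
The right-hand side has no modes below $-1$. Therefore $D_-v_{l-2}=-D_+v_l$ for
$l\leq-1$. We have $D_+^*=-D_-$ and $[D_+,D_-]=2G$. Since $\nu>\mu$, (\ref{eq:modes})
allows integration by parts over $\R^2$, and
$$
\|D_-v_{l-2}\|^2=\|D_+v_l\|^2=\|D_-v_l\|^2+2(Gv_l,v_l),\qquad l\leq-1.
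$$
Thus $\|D_-v_{l-2j}\|$ is non-decreasing in $j$. It tends to $0$ by (\ref{eq:modes}),
so it vanishes. Hence $(Gv_l,v_l)=0$ and $v_l=0$ for $l\leq-1$. Consequently
$u=\Gamma^{-1}v$ has no negative modes. The same argument for $\bar u$ and the
potential $-\bar A$ shows that $u$ has no positive modes.
\qed

\begin{lemma}\label{lem:space}
Let $n\geq3$, let $A\in\Sigma^{-\rho}$, $\rho>1$, be a Yang--Mills potential, and let
$u(x,\omega)\in\Sigma^{-\nu}$, $\nu>0$. If $f=\omega\cdot(\nabla_x+iA)u$ is affine in
$\omega$, then $u$ does not depend on $\omega$.
\end{lemma}

{\bf Proof:}
Restrict the equation to a two-dimensional plane at distance $d\geq1$ from the origin,
and take $d$ as the unit of length. The field then satisfies the bound in
Lemma \ref{lem:plane} with $\kappa=Cd^{1-\rho}$. So there is $R$ such that the lemma
applies to all planes with $d\geq R$.

Let $|x|>2R$. The planes through $x$ orthogonal to $x$ show that $u(x,\eta)$ has the
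same value $u^0(x)$ for all unit vectors $\eta\perp x$. If $|x\cdot\omega|<|x|/2$,
choose $\eta$ orthogonal to $x$ and $\omega$. The plane $x+\R\omega+\R\eta$ has
$d\geq R$, so $u(x,\omega)=u^0(x)$. In particular $u^0$ is smooth. The equation
$\omega\cdot(\nabla_x+iA)u^0=f$ holds for an open set of $\omega$, and therefore for
all $\omega$, since both sides are affine.

It follows that $|u-u^0|$ is constant on each half-line parallel to $\omega$ in
$\{|x|>2R\}$. Every point of this set lies on such a half-line, and $u-u^0$ tends to
$0$ at infinity. Hence $u=u^0$ for $|x|>2R$. Let $\chi$ be smooth, supported in
$\{|x|>2R\}$ and equal to $1$ near infinity. Then $u-\chi u^0$ has compact support, and
Lemma \ref{lem:plane} applies to it on every plane.
\qed

\medskip
{\bf Proof of Theorem \ref{th:unique}:}
If $n\geq3$, put $N=\rho$. On the space of $m\times m$ matrices with the
Hilbert--Schmidt product, $\mathcal A_ju=A_j^{(2)}u-uA_j^{(1)}$ is a Yang--Mills
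potential. Its field is $u\mapsto F^{(2)}u-uF^{(1)}$. For $n=2$ the norm of this map
is at most $2\kappa\jx^{-1-\rho}$.

By (\ref{eq:radon}), the unitary matrix $g=\Omega_\pm^{(2)}\Omega_\pm^{(1)*}$ is the
same for both signs. The function $u=g-I$ satisfies
$\omega\cdot(\nabla_x+i\mathcal A)u=f$ with $f=-i\omega\cdot(A^{(2)}-A^{(1)})$. For
either sign,
\begin{equation}\label{eq:u}
u(x,\omega)=-\Omega_\pm^{(2)}(x,\omega)\int_0^{\pm\infty}
\big(\Omega_\pm^{(2)*}f\,\Omega_\pm^{(1)}\big)(x+s\omega,\omega)\,ds\
\Omega_\pm^{(1)}(x,\omega)^*.
\end{equation}
Choosing the sign of $x\cdot\omega$ and using (\ref{eq:Omega}), we get
$u\in\Sigma^{1-N}$. By (\ref{eq:diff}) and Lemma \ref{lem:plane}, or by
Lemma \ref{lem:space}, $g$ depends only on $x$. The transport equation now says that
$(p+A^{(2)})g=g(p+A^{(1)})$.

Replace $H^{(2)}$ by $g^{-1}H^{(2)}g$. By (\ref{eq:law}) the scattering operator is
unchanged. We now have $A^{(2)}=A^{(1)}$, and $V^{(2)}-V^{(1)}$ is still in
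$\Sigma^{-N}$. Define a new function $u$ by (\ref{eq:u}) with $f=V^{(2)}-V^{(1)}$.
Since $\Omega_+^*\Omega_-$ is constant along the line of integration,
(\ref{eq:radonV}) shows that both signs give the same $u$. As before,
$u\in\Sigma^{1-N}$, and $u$ does not depend on $\omega$. In the equation
$\omega\cdot(\nabla_x+i\mathcal A)u=f$ the left-hand side is odd in $\omega$ and the
right-hand side is even. Hence $f=0$.
\qed

\section{Non-uniqueness in two dimensions}

In this section $n=2$. We show that the exponent in (\ref{eq:diff}) cannot be chosen
independently of the fields. The first lemma is a form of the commutation method
(cf. [De78]).

\begin{lemma}\label{lem:comm}
Let $Q_\infty$ be a homogeneous first order $m\times m$ system with constant
coefficients such that $Q_\infty^*Q_\infty=-\Delta$. Let $Q$ be a first order system
such that the coefficients of $Q-Q_\infty$ belong to $\Sigma^{-1}$, and suppose that
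$Q^*Q,\ QQ^*\in\mathcal P_\rho$. Then $S(QQ^*)$ depends only on $Q^*Q$ and $Q_\infty$.
\end{lemma}

{\bf Proof:}
$Q$ is uniformly elliptic. It is closed on $H^1$, and its adjoint is its formal adjoint
on $H^1$. The polar decomposition gives $Qe^{itQ^*Q}=e^{itQQ^*}Q$ on $H^1$. For a
Schwartz function $\phi$ we have $(Q-Q_\infty)e^{it\Delta}\phi\to0$ as
$t\to\pm\infty$. Since $Q$ is closed, it follows that
$$
QW_\pm(Q^*Q)\phi=W_\pm(QQ^*)Q_\infty\phi.
$$
Using $Q^*Q\,W_-(Q^*Q)\phi=-W_-(Q^*Q)\Delta\phi$, we obtain for Schwartz functions
$\phi,\psi$
$$
(S(QQ^*)Q_\infty\phi,Q_\infty\psi)
=(QW_-(Q^*Q)\phi,QW_+(Q^*Q)\psi)=-(S(Q^*Q)\Delta\phi,\psi).
$$
The functions $Q_\infty\phi$ are dense in $L^2$, and the lemma follows.
\qed

\medskip
So we need an operator which has several factorizations $Q^*Q$ with the same
$Q_\infty$. Like the connections with trivial holonomy in [No02] and [Pa09], ours comes
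from a holomorphic map into the Riemann sphere. Let $\ell\geq1$ be an integer, let
$\alpha\in\R$, and put
\begin{equation}\label{eq:J}
f=e^{i\alpha}(x_1+ix_2)^\ell,\qquad
J=\frac1{1+|f|^2}\begin{pmatrix}|f|^2-1&2f\\2\bar f&1-|f|^2\end{pmatrix}.
\end{equation}
The matrix $J$ is Hermitian and traceless, $J^2=I$, and
$J-\diag(1,-1)\in\Sigma^{-\ell}$. Subscripts on $J$ denote partial derivatives. Since
$J_2$ is a traceless $2\times2$ matrix, $J_2^2=wI$ with a scalar function $w$. A change
of $\alpha$ conjugates $J$ by a constant unitary matrix, so $w$ does not depend on
$\alpha$.

\begin{lemma}\label{lem:seed}
For $t\in\R$ let $Q=\partial_1+iJ\partial_2+(t+\frac i2)J_2$. Then
\begin{align}
Q^*Q&=-\Delta+(t^2+\tfrac14)w,\label{eq:QsQ}\\
QQ^*&=p_1^2+(p_2-J_1)^2+(t^2-\tfrac34)w+2tJ_{12}.\label{eq:QQs}
\end{align}
\end{lemma}

{\bf Proof:}
From $J^2=I$ we have $JJ_2=-J_2J$. The column $e=(f,1)^T$ satisfies $Je=e$ and
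$(\partial_1+i\partial_2)e=0$. Hence
$$
(J_1-iJJ_2)e=(J_1+iJ_2)e=0.
$$
The $2\times2$ matrix $J_1-iJJ_2$ is Hermitian, traceless and singular, so it is zero.
Therefore
\begin{equation}\label{eq:hol}
J_1=iJJ_2,\qquad J_1^2=w,\qquad iJJ_{22}=J_{12}-iw.
\end{equation}
Let $\tau=t+\frac i2$. The operator $T=iJ\partial_2+\tau J_2$ is formally self-adjoint,
and $[\partial_1,T]=iJ_1\partial_2+\tau J_{12}$. By (\ref{eq:hol}),
$$
T^2=-\partial_2^2-JJ_2\partial_2+i\tau JJ_{22}+\tau^2w
=-\partial_2^2+[\partial_1,T]+(t^2+\tfrac14)w.
$$
Since $Q^*Q=-\partial_1^2+T^2-[\partial_1,T]$, this proves (\ref{eq:QsQ}). Finally,
$QQ^*=Q^*Q+2[\partial_1,T]$ and
$(p_2-J_1)^2=-\partial_2^2+2iJ_1\partial_2+iJ_{12}+w$, which gives (\ref{eq:QQs}).
\qed

\medskip
The operator (\ref{eq:QsQ}) depends neither on the sign of $t$ nor on $\alpha$. Each of
these facts gives a counterexample.

\begin{theorem}\label{th:two}
Let $J$ be given by (\ref{eq:J}) with $\alpha=0$, and let $t\neq0$. The $2\times2$
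operators
$$
H^{\pm}=p_1^2+(p_2-J_1)^2+(t^2-\tfrac34)J_1^2\pm2tJ_{12}
$$
belong to $\mathcal P_{\ell+1}$ and have the same scattering operator. They are not
gauge equivalent. The same is true of $H^\pm\oplus(-\Delta)I_{m-2}$ for every $m>2$.
\end{theorem}

{\bf Proof:}
The decay follows from $J-\diag(1,-1)\in\Sigma^{-\ell}$. The scattering operators agree
by Lemmas \ref{lem:comm} and \ref{lem:seed}, with
$Q_\infty=\partial_1+i\diag(1,-1)\partial_2$.

Both operators have the Yang--Mills potential $A=(0,-J_1)$, and their electric
potentials are $V^\pm=(t^2-\frac34)A_2^2\mp2t\,\partial_2A_2$. For $m>2$ these matrices
are extended by zero. Suppose that $H^-=g^{-1}H^+g$. By (\ref{eq:gauge}),
$$
\partial_1g=0,\qquad i\partial_2g=[A_2,g].
$$
Letting $x_1\to\infty$ in the second equation, we find $\partial_2g=0$. So $g$ is
constant and commutes with $A_2$. It then commutes with $V^+$, whence $V^+=V^-$ and
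$J_{12}=0$. Since $J_1$ tends to $0$ at infinity, this forces $J_1=0$, and then
$J=\diag(1,-1)$. This contradicts (\ref{eq:J}).
\qed

\medskip
In this example it is $V$ that cannot be recovered. With one more component the field
itself is undetermined.

\begin{theorem}\label{th:three}
For every integer $\ell\geq1$ there is a smooth family of $3\times3$ operators
$H_\alpha\in\mathcal P_{\ell+1}$, $0\leq\alpha\leq\pi$, which have the same scattering
operator and pairwise different functions $\tr F_{12}^2$. In particular their
Yang--Mills potentials are pairwise gauge inequivalent.
\end{theorem}

{\bf Proof:}
Let $Q_\alpha$ be the operator of Lemma \ref{lem:seed} with $t=0$. Choose
$v\in C_0^\infty(\R^2;\C^2)$ with $v=(-ix_2,\,x_1-1)^T$ near the point $(1,0)$. Put
$$
\mathcal Q_\alpha=\begin{pmatrix}Q_\alpha&0\\2v^*&\partial_1+i\partial_2\end{pmatrix},
\qquad
H_\alpha=\mathcal Q_\alpha\mathcal Q_\alpha^*
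=\begin{pmatrix}Q_\alpha Q_\alpha^*&2Q_\alpha v\\
2v^*Q_\alpha^*&-\Delta+4|v|^2\end{pmatrix},
$$
where $v$ and $v^*$ act by multiplication. Both $H_\alpha$ and
$\mathcal Q_\alpha^*\mathcal Q_\alpha$ belong to $\mathcal P_{\ell+1}$. The second
operator contains $Q_\alpha$ only through $Q_\alpha^*Q_\alpha$, so by (\ref{eq:QsQ}) it
does not depend on $\alpha$. Neither does the limit
$\partial_1+i\diag(1,-1,1)\partial_2$ of $\mathcal Q_\alpha$ at infinity. By
Lemma \ref{lem:comm}, all $H_\alpha$ have the same scattering operator.

From the first order terms of $H_\alpha$ we read off
$$
A_1=\begin{pmatrix}0&iv\\-iv^*&0\end{pmatrix},\qquad
A_2=-\begin{pmatrix}J_1&Jv\\v^*J&0\end{pmatrix}.
$$
At the point $(1,0)$ we have $v=0$ and $f=e^{i\alpha}$. There
$F_{12}=\partial_1A_2-\partial_2A_1$ has the diagonal blocks $-J_{11}$ and $0$, and its
upper right block is
$$
-J\partial_1v-i\partial_2v=-(1+e^{i\alpha},\,0)^T.
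$$
Hence $\tr F_{12}^2=\tr J_{11}^2+4+4\cos\alpha$ at this point. The first term does not
depend on $\alpha$, and the theorem follows.
\qed

\medskip
Theorems \ref{th:unique} and \ref{th:two} together settle the problem on the whole
short-range scale.

\begin{theorem}\label{th:class}
Let $n\geq2$, $m\geq2$ and $1<\rho\leq\infty$. The scattering operator determines every
operator of $\mathcal P_\rho$ up to gauge equivalence within that class if and only if
$n\geq3$ or $\rho=\infty$.
\end{theorem}

Our examples have a non-zero matrix potential $V$. We do not know whether there are
counterexamples with $V=0$.

\section{Long-range potentials}

For $n\geq3$ the condition $\rho>1$ in Theorem \ref{th:unique} cannot be relaxed to
include long-range potentials.

\begin{theorem}\label{th:long}
Let $n\geq2$ and $m\geq n+1$. There is a smooth family of long-range operators
$H_\alpha$, $0\leq\alpha\leq\pi$, which have the same scattering operator and pairwise
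different functions $\tr F_{12}^2$. Their fields and electric potentials have compact
support.
\end{theorem}

{\bf Proof:}
We may take $m=n+1$, since free components can be added. Let $e_1,\dots,e_n$ be the
standard basis, and let $R$ be a real skew-symmetric matrix with $Re_1=e_2$. Choose real
$\phi,\psi\in C_0^\infty(\R^n)$ with $\phi=x_1$ and $\psi=-x_2$ near the origin. For a
scalar function $h$ define the vector function
$$
B_\alpha h=p(\phi h)+e^{i\alpha}R\,p(\psi h),
$$
and consider in $L^2(\R^n;\C^n\oplus\C)$ the operator
$$
K_\alpha=\begin{pmatrix}-\Delta&2B_\alpha\\2B_\alpha^*&-\Delta\end{pmatrix}.
$$
It has the form (\ref{eq:H}) with compactly supported potentials. The diagonal blocks
of $A_j$ vanish, and its upper right block is $\phi e_j+e^{i\alpha}\psi Re_j$. At the
origin $A=0$, and the upper right block of $F_{12}$ is $(1+e^{i\alpha})e_2$. Thus
\begin{equation}\label{eq:trace}
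\tr F_{12}(0)^2=4+4\cos\alpha.
\end{equation}

For $\xi\in\R^n\setminus\{0\}$ let $\Pi_\xi$ be the orthogonal projection of $\C^n$ onto
$\C\xi$, and put
\begin{equation}\label{eq:U}
U_\alpha(\xi)=\diag\big(\Pi_\xi+e^{i\alpha}(I-\Pi_\xi),\ 1\big).
\end{equation}
This matrix is unitary, homogeneous of degree $0$ and even in $\xi$. Its first block
fixes $\xi$, and it multiplies $R\xi$ by $e^{i\alpha}$ because $R\xi\perp\xi$. Hence
$K_\alpha=U_\alpha(p)K_0U_\alpha(p)^{-1}$. Since $U_\alpha(p)$ commutes with $\Delta$,
\begin{equation}\label{eq:conj}
S(K_\alpha)=U_\alpha(p)S(K_0)U_\alpha(p)^{-1}.
\end{equation}

We now use the same matrix as a function of $x$. Let $\chi$ be real and smooth, equal to
$0$ near the origin and to $1$ near infinity. Then $g_\alpha(x)=U_{\alpha\chi(x)}(x)$ is
a smooth map from $\R^n$ to $U(m)$. Put $H_\alpha=g_\alpha^{-1}K_\alpha g_\alpha$. For
large $|x|$ its field and its electric potential vanish, and its Yang--Mills potential is
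$-iU_\alpha^{-1}\nabla U_\alpha$. This is homogeneous of degree $-1$, and it is
orthogonal to $x$ by Euler's identity. So $H_\alpha$ is long-range. By (\ref{eq:law}),
(\ref{eq:conj}) and the evenness of $U_\alpha$,
$$
S(H_\alpha)=U_\alpha(p)^{-1}S(K_\alpha)U_\alpha(-p)=S(K_0).
$$
The invariant (\ref{eq:trace}) is the same for $H_\alpha$ and $K_\alpha$, and it is
injective on $[0,\pi]$.
\qed

\medskip
The lower right entry of $K_\alpha$ may be replaced by $(p+a)^2$, where $a$ is any scalar
long-range potential vanishing near the origin. The proof is unchanged. So one component
of $A^0$ can be given a non-integer flux, or a non-zero field if $n\geq3$. These are the
conditions under which [EsIs11] treats the case $m=1$.

The matrix (\ref{eq:U}) makes sense on any Riemannian manifold, and it is parallel along
geodesics. It therefore bears on the holonomy inverse problem of Ceki\'c and Lefeuvre
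[CeLe21]. They ask whether, on a closed manifold with Anosov geodesic flow, the traces of
the holonomies along closed geodesics determine a unitary connection up to gauge. They
prove local uniqueness near generic connections in dimension at least three. The earlier
counterexamples known to us, in [Pa09] and [CeLe21], are all even-dimensional. The next
theorem shows that uniqueness fails, even locally, for every metric in every dimension.

\begin{theorem}\label{th:hol}
Let $M$ be a closed Riemannian manifold of dimension $n\geq2$. The bundle
$(TM\otimes\C)\oplus\C$ carries a smooth family of pairwise gauge inequivalent unitary
connections $\nabla^\alpha$, $0\leq\alpha\leq\pi$, whose holonomies along any given
closed geodesic are conjugate to one another.
\end{theorem}

{\bf Proof:}
Take normal coordinates at a point $o$, with orthonormal frame $e_1,\dots,e_n$ at $o$.
Choose real functions $\phi,\psi$ equal to $x_1,-x_2$ near $o$, and a field $R$ of
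skew-symmetric endomorphisms of $TM$ with $Re_1=e_2$ at $o$. Let $\nabla$ be the direct
sum of the Levi-Civita connection and the trivial connection, and put
$$
\nabla_X^\alpha=\nabla_X+i\begin{pmatrix}0&b_\alpha(X)\\b_\alpha(X)^*&0\end{pmatrix},
\qquad b_\alpha(X)=\phi X+e^{i\alpha}\psi RX.
$$
Along a geodesic $c$ the matrix $U_\alpha(\dot c)$ is $\nabla$-parallel, and its first
block maps $b_0(\dot c)$ to $b_\alpha(\dot c)$. Hence
$$
\nabla^\alpha_{\dot c}=U_\alpha(\dot c)\,\nabla^0_{\dot c}\,U_\alpha(\dot c)^{-1}.
$$
If $c$ is closed, then $U_\alpha(\dot c)$ is periodic, and the holonomies are conjugate.

Let $iF_{12}$ be the curvature of $\nabla^\alpha$ at $o$, evaluated on $(e_1,e_2)$. Since
$b_\alpha$ vanishes at $o$, the diagonal blocks of $F_{12}$ do not depend on $\alpha$, and
its upper right block is $(1+e^{i\alpha})e_2$. So $\tr F_{12}^2$ is a constant plus
$4\cos\alpha$, and the connections are pairwise inequivalent.
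\qed

\end{document}
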